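\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bit}{bit}

\title{Tight Bounds for Minimum-Cost Boundary Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \emph{boundary labeling} joins $n$ sites inside a rectangle to $n$ ports
  on its boundary by pairwise disjoint rectilinear one-bend paths, called
  \emph{leaders}. We study the problem of finding a cheapest such labeling
  when every possible leader has an arbitrary cost. This includes minimizing
  the total leader length and avoiding obstacles.

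  We solve the problem in $O(n^4)$ time when ports lie on all four sides, and
  in $O(n^3)$ time when they lie on two opposite sides. The best previous
  bound was $O(n^6)$ in both cases. For four sides this was also the best
  bound for length minimization, and merely testing whether a labeling exists
  took $O(n^5)$ time. We also show that detecting a $4$-clique reduces to the
  problem on two adjacent sides, and that detecting a triangle reduces to the
  problem on one side. Under the combinatorial clique hypothesis, this
  determines the best exponent of a combinatorial algorithm for every choice
  of sides: it is~$4$ if two of the sides are adjacent, and~$3$ otherwise.
\end{abstract}

\section{Introduction}

When the features of a map or a technical illustration are too dense to be
labeled in place, one can move the labels to the margin and attach each of them
to its feature by a curve. Bekos et al.~\cite{bksw} formalized this approach
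as \emph{boundary labeling}; see~\cite{survey} for a survey. The curves must
not cross, but this alone does not make a drawing readable. They should also
be short, stay clear of important parts of the picture, and lead to suitable
label positions. Such wishes can be expressed by giving every possible curve a
cost. We ask how fast a crossing-free labeling of minimum total cost can be
found, and how the answer depends on the sides that carry labels.

\paragraph{Problem statement.}
An instance of \textsc{Minimum-Cost Boundary Labeling} consists of an
axis-parallel rectangle~$R$, a set of $n$ \emph{sites} in its interior, a set
of $m\le n$ fixed \emph{ports} on its sides, and a table with an entry
$\cost(p,t)\in\mathbb R\cup\{\infty\}$ for every site~$p$ and port~$t$. The
\emph{leader} $\lambda(p,t)$ leaves~$p$ parallel to the side containing~$t$,
bends once, and arrives at~$t$ perpendicular to that side. Such paths are known
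as $po$-leaders. A \emph{planar solution} is a set of $m$ pairwise disjoint
leaders, one for each port. Its cost is the sum of the corresponding table
entries. We seek a planar solution of minimum cost, or the answer that none has
finite cost. Unless stated otherwise, running times refer to the main case
$m=n$.

We call sites and ports \emph{objects}. The \emph{lines} of a site are the
horizontal and the vertical line through it. The line of a port is the line
through it perpendicular to its side. As in~\cite{bmm}, we assume general
position: all these lines are distinct and meet the interior of~$R$.

\paragraph{Previous and related work.}
Benkert et al.~\cite{bhkn} studied general leader costs. They gave an
$O(n^3)$-time algorithm for one side and an $O(n^8)$-time algorithm for two
opposite sides. Fink and Suri~\cite{fs} minimized the leader length among
obstacles, in $O(n^9)$ time for two opposite sides.

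Kindermann et al.~\cite{knrssw} were the first to handle adjacent sides, where
a planar solution need not exist. They decided existence in $O(n^2)$, $O(n^4)$
and $O(n^9)$ time for two, three and four sides. They minimized the length for
two adjacent sides in $O(n^8\log n)$ time and asked for the complexity of
length minimization on three and four sides. Bose et al.~\cite{bckmm} improved
the two-sided bound to $O(n^3\log n)$ and gave an $O(n^6)$-time algorithm for
any number of sides. The latter applies the independent-set algorithm for
outerstring graphs of Keil et al.~\cite{kmpv} to the $n^2$ possible leaders, so
it works for arbitrary costs. Bose, Mehrabi and Mondal~\cite{bmm} then decided
existence in $O(n^3\log n)$ time for three sides and in $O(n^5)$ time for four.
They asked for faster algorithms, in particular for length minimization, and
for fine-grained lower bounds.

We build on two known ideas. The first is dynamic programming over regions that
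are cut off by two leaders~\cite{bhkn,kmpv,nnr}. The second is that such a
region must contain as many sites as ports, which can be used to recover one of
its parameters from the others~\cite{bhkn,knrssw,bckmm,bmm}.

\paragraph{Our contribution.}
We show that every planar solution can be decomposed so that the second idea
applies in \emph{every} step of the dynamic program
(Section~\ref{sec:structure}). A step involves up to three leaders, that is,
six objects, but four of these objects always determine the others up to a
constant number of choices. We never reroute a leader, so the decomposition is
valid for all cost functions. It yields an $O(n^4)$-time algorithm for four
sides (Section~\ref{sec:algorithm}). A different decomposition gives $O(n^3)$
time for two opposite sides (Section~\ref{sec:opposite}). Both algorithms
extend to $m<n$.

In Section~\ref{sec:lower} we prove matching conditional lower bounds. The
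following table summarizes the results for arbitrary costs.
\begin{center}
\begin{tabular}{llll}
  ports on & previously & this paper & at least as hard as\\ \hline
  one side & $O(n^3)$~\cite{bhkn} & $O(n^3)$ & triangle detection\\
  two opposite sides & $O(n^6)$~\cite{bckmm} & $O(n^3)$ & triangle detection\\
  two adjacent, three or four sides & $O(n^6)$~\cite{bckmm} & $O(n^4)$ &
  $4$-clique detection
\end{tabular}
\end{center}
Kindermann et al.\ argued that adjacent sides are harder than opposite ones.
For arbitrary costs, our results make this a conditional separation. The lower
bounds use forbidden leaders, and they match the upper bounds only for
combinatorial algorithms. We do not claim that $O(n^4)$ is optimal for pure
length minimization.

\paragraph{Notation.}
Let $k=n-m$. The \emph{arm} of a leader is the segment from its site to its
bend, and its \emph{stem} is the segment from its bend to its port. By general
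position, two leaders with different sites and ports can meet only in a proper
crossing of a horizontal and a vertical segment. Whether they cross depends
only on the order of the coordinates. We therefore keep the cost table and move
the lines of all objects and the sides of~$R$ to consecutive multiples of~$4$.

A \emph{cut} is a simple rectilinear path with at most five segments that joins
two distinct points of~$\partial R$ through the interior of~$R$. It divides~$R$
into two closed polygons, its \emph{regions}. The \emph{surplus} of a
region~$D$ is the number of sites in its interior $\inte D$ minus the number of
ports that lie in~$D$ but not on the cut.

\section{Structure of Planar Solutions}\label{sec:structure}

Fix a planar solution~$\mathcal L$. We first extend its leaders to a partition
of~$R$ into rectangles and derive a tree of cuts from this partition. Then we
show that neighboring cuts in this tree have a short joint description.

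\begin{definition}
  A \emph{wall system} for~$\mathcal L$ replaces every arm and every stem by a
  segment in~$R$ that contains it, called a \emph{wall}, such that no two walls
  cross and every endpoint of a wall lies on~$\partial R$ or in the relative
  interior of a perpendicular wall. An endpoint of a wall is \emph{loose} if it
  is neither the port nor the bend of its leader. A wall \emph{hits} each
  perpendicular wall or side of~$R$ that contains one of its loose ends.
\end{definition}

We continue to call the walls arms and stems. Distinct walls lie on distinct
lines, and no wall ends at a site. If two walls of different leaders meet, then
one of them hits the other.

The \emph{standard} wall system is built as follows. In any order, extend each
stem beyond its bend and each arm beyond its site until it first meets another
segment, possibly an extended one, or~$\partial R$. By general position, an
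extension never runs into an endpoint of another segment. Hence the result is a
wall system, and \emph{each of its walls has exactly one loose end}.

In any wall system, the walls and~$\partial R$ form a connected plane graph
whose interior angles are $90^\circ$ or $180^\circ$. Its bounded faces are thus
rectangles, which we call \emph{cells}. Each side of a cell lies on a single
wall or on a side of~$R$.

A \emph{chord} is a horizontal segment at odd height from the left to the right
side of a cell. Choose a set of chords that includes, in every cell, the two at
distance~$1$ from its top and bottom. These chords divide the cells into
\emph{faces}. The topmost and the bottommost face of a cell are \emph{slivers},
and the other faces are \emph{strips}. A \emph{link} is either a chosen chord
or the part of length~$1/2$ of a wall at one of its loose ends. Links of the
second kind occur only at corners of cells, at most one per corner. Hence a
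sliver is incident to at most three links, and a strip is incident only to its
two chords.

If we trim the links off the walls, the two walls of each leader form a tree,
which we root at the port. These trees are pairwise disjoint. Each endpoint of
a link~$e$ lies on a tree or on~$\partial R$. The two endpoints do not lie on
the same tree, because the walls of a leader meet only at its bend and only one
of them is vertical. Let $\gamma(e)$ consist of~$e$ and the tree paths from its
endpoints to the respective ports; for an endpoint on~$\partial R$ this path is
trivial. A tree path to a port has at most two segments, so $\gamma(e)$ is a
cut. It does not depend on which other chords were chosen.

\begin{lemma}\label{lem:tree}
  The following holds in every wall system.
  \begin{compactenum}[(i)]
  \item The faces, with adjacency across links, form a tree. For every
    link~$e$, the two components obtained by deleting~$e$ from this tree make
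    up the two regions of~$\gamma(e)$.
  \item A leader of~$\mathcal L$ whose site lies on~$\gamma(e)$ is contained
    in~$\gamma(e)$.
  \item Let $D$ be a region of~$\gamma(e)$. The leaders whose sites lie in
    $\inte D$ are contained in~$D$ and use all ports of~$D$, except possibly
    the endpoints of~$\gamma(e)$. In particular, the surplus of~$D$ lies
    between $0$ and $k+2$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Contract $\partial R$ and the exterior of~$R$ to one vertex. The walls and
  chords then form a graph on the sphere. The trees of the leaders merge into a
  spanning tree, and the remaining edges are the links. The duals of the edges
  outside a spanning tree of a plane graph form a spanning tree of the dual
  graph; see, for example,~\cite{eppstein}. The cut $\gamma(e)$ is the
  fundamental cycle of~$e$ and contains no other link. This proves~(i).

  A leader is a path that starts at the root of its tree. The cut~$\gamma(e)$
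  meets that tree in a path that starts at the root, or not at all. So the cut
  meets the leader in a possibly empty initial part, and the rest of the leader
  stays on one side of the cut. This gives (ii) and the first statement
  of~(iii). The bound on the surplus follows since exactly $k$ sites are
  unused.
\end{proof}

Next we show that the site of an arm is almost determined by its port and by
the wall that it hits. The \emph{objects of a wall} are its port if it is a
stem, and its site and port if it is an arm. A side of~$R$ has no objects. To
speak about walls without knowing the solution, we call a port~$t'$ or a
site--port pair $(p',t')$ a \emph{target}. The \emph{target line} is the line
of~$t'$ in the first case and the line supporting the arm of $\lambda(p',t')$
in the second.

\begin{definition}\label{def:dock}
  Let $t$ be a port and let $\tau$ be a target whose line is parallel to the
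  line of~$t$. For a site~$p$ strictly between these lines, let $\pi(p)$ be the
  following path. It runs from~$t$ along $\lambda(p,t)$ to~$p$ and continues
  straight to the target line. If $\tau=t'$, it follows that line to~$t'$. If
  $\tau=(p',t')$, it follows that line to the bend of $\lambda(p',t')$ and then
  the stem to~$t'$. The site~$p$ \emph{fits} $(t,\tau)$ if $\pi(p)$ is a cut
  and the region to its left has surplus between $0$ and $k+2$.
\end{definition}

\begin{lemma}\label{lem:dock}
  At most $2k+14$ sites fit any pair $(t,\tau)$. If, in a wall system, the arm
  of $\lambda(p,t)$ hits a wall~$w$ beyond~$p$, then $p$ fits $(t,\tau)$, where
  $\tau$ consists of the objects of~$w$.
\end{lemma}

\begin{proof}
  For the second statement, note that $\pi(p)$ is the cut of the link at that
  loose end, and apply Lemma~\ref{lem:tree}(iii).

  For the first, assume by symmetry that the line of~$t$ is vertical. Let
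  $p_1,\dots,p_r$ be the fitting sites on one side of the horizontal line
  through~$t'$, sorted by height, and assume $r\ge2$. Let $B$ be the rectangle
  bounded by the line of~$t$, the target line, and the horizontal lines of
  $p_1$ and~$p_r$. The cuts $\pi(p_1)$ and $\pi(p_r)$ have the same endpoints,
  differ exactly along~$\partial B$, and avoid $\inte B$. Hence their left
  regions contain the same ports, exactly one of them contains $\inte B$, and
  they agree at all other points off the two cuts.

  The interior of~$B$ contains at least $r-2$ sites. The only sites that can
  lie on the two cuts are $p_1$, $p_r$ and~$p'$. Thus the two surpluses differ
  by at least $r-5$, which gives $r\le k+7$. Adding the bounds for both sides
  of the horizontal line through~$t'$ proves the claim.
\end{proof}

A \emph{fitting step} enlarges a set of objects by a site that fits some pair
$(t,\tau)$ whose objects are already in the set. A \emph{frame} is a set that
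arises from at most four objects by at most two fitting steps. By
Lemma~\ref{lem:dock}, there are $O(n^4(k+1)^2)$ frames. The following
proposition is the key to our algorithm.

\begin{proposition}\label{prop:frame}
  Consider a sliver of the standard wall system. Let $a$ and~$c$ be the
  vertical walls or sides of~$R$ that bound it, and let $b$ be the horizontal
  one. Then the objects of $a$, $b$ and~$c$ form a frame.
\end{proposition}

\begin{proof}
  If one of $a,b,c$ is a side of~$R$, or if two of them belong to the same
  leader, there are at most four objects. Otherwise, at both corners of the
  sliver on~$b$, one wall hits the other. The wall~$b$ has only one loose end,
  so by symmetry we may assume that $a$ hits~$b$. Write $\{b,c\}=\{u,v\}$,
  where $u$ hits~$v$.

  Start with the three ports and, if $v$ is an arm, its site. If $u$ is an arm,
  its site can be added in a fitting step by Lemma~\ref{lem:dock}. Now all
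  objects of~$b$ are present. If $a$ is an arm, a second fitting step adds its
  site.
\end{proof}

\section{Algorithm for the Four-Sided Case}\label{sec:algorithm}

Our algorithm lists small \emph{groups} of cuts such that, for a suitable
choice of chords, the cuts around each face lie in a common group. It then
tries all ways of combining subproblems within each group.

There are two kinds of groups. The group of a frame consists of all cuts whose
segments lie on the following lines: the lines of the objects in the frame, and
the horizontal lines at distance~$1$ from one of these lines or from the top or
bottom side of~$R$. This group has constant size. Let $\mathcal C$ be the union
of the groups of all frames.

The groups of the second kind take care of the strips. For every cut
in~$\mathcal C$, in both directions, and every horizontal segment of it at odd
height, write down the sequence of vertices of the cut and erase the height of
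that segment. Cuts that yield the same sequence form a \emph{class}. We sort
each class by the erased height, and any two consecutive cuts form a group.
This adds $O(|\mathcal C|)$ groups.

\begin{lemma}\label{lem:groups}
  In the standard wall system of any planar solution, the chords can be chosen
  such that, for every face, the cuts of its links lie in a common group.
\end{lemma}

\begin{proof}
  Apart from its chord, the cuts of the links of a sliver use only lines of the
  objects of $a$, $b$ and~$c$. The chord lies at distance~$1$ from~$b$. By
  Proposition~\ref{prop:frame}, all these cuts lie in the group of one frame.

  Choose exactly those chords whose cuts belong to~$\mathcal C$. As we have
  just seen, they include the topmost and the bottommost chord of each cell.
  The cuts of the chosen chords of one cell differ only in the height of the
  chord, so they belong to one class. A member of this class whose height lies
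  between those of two such chords is itself the cut of a chord of the cell.
  Hence the two cuts of a strip are consecutive in their class.
\end{proof}

A \emph{piece} is a pair $X=(D,A)$, where $D$ is a region of a cut
in~$\mathcal C$ and $A$ consists of all ports in~$D$, except possibly for one
or both endpoints of the cut. In addition, there is the piece~$X_R$ that
consists of~$R$ and all ports. A \emph{labeling} of~$X$ is a set of pairwise
disjoint leaders contained in~$D$ that connect the ports of~$A$ to sites in
$\inte D$. The labelings of~$X_R$ are precisely the planar solutions.

\begin{definition}\label{def:split}
  A \emph{split} of a piece $X=(D,A)$ consists of pieces $X_i=(D_i,A_i)$ for
  $1\le i\le r$, where $0\le r\le3$, and a set~$\Lambda$ of leaders such that
  \begin{compactenum}[(i)]
  \item the cuts of the~$X_i$ and, if $X\ne X_R$, the cut of~$X$ lie in a
    common group,
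  \item the regions~$D_i$ are proper subsets of~$D$ with pairwise disjoint
    interiors,
  \item each leader in~$\Lambda$ is contained in the cut of some~$X_i$, and the
    sites of these leaders are distinct and lie in $\inte D$, and
  \item the sets~$A_i$ and the leaders in~$\Lambda$ together use every port
    of~$A$ exactly once, and no other port.
  \end{compactenum}
\end{definition}

We fill a table~$T$, in order of increasing area of the pieces, by the
recurrence
\[
  T[X]=\min\Big\{\cost(\Lambda)+\sum_{i=1}^r T[X_i]\;\Big|\;
  (X_1,\dots,X_r,\Lambda)\text{ is a split of }X\Big\},
\]
where $\min\emptyset=\infty$. A piece with $A=\emptyset$ has the empty split,
of cost~$0$.

\begin{lemma}\label{lem:correct}
  The value $T[X_R]$ is the minimum cost of a planar solution, or $\infty$ if
  there is none.
\end{lemma}

\begin{proof}
  We first show that, for any split of~$X$, labelings of the~$X_i$ together
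  with~$\Lambda$ form a labeling of~$X$. By induction, every finite value
  $T[X]$ is then the cost of a labeling of~$X$.

  All these leaders lie in~$D$, their sites lie in $\inte D$, and their ports
  are correct by~(iv). Their sites are distinct, because the sets $\inte D_i$
  are disjoint and contain no point of the cut of any~$X_j$. It remains to
  exclude a crossing at some point~$z$. Near~$z$, a region containing~$z$
  consists of one to four consecutive quadrants. So if a horizontal segment in
  the region passes through~$z$, the region contains the upper or the lower
  half of a small disk around~$z$. For a vertical segment, it contains the left
  or the right half. By~(ii), a leader in~$D_i$ therefore does not cross a
  leader in~$D_j$ for $j\neq i$. Moreover, a leader on the cut of~$X_i$ is not
  crossed by a leader in~$D_i$, since the latter would leave~$D_i$. This covers
  all pairs that do not come from the same labeling.

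  Conversely, let $\mathcal L$ be a planar solution. Take its standard wall
  system with the chords from Lemma~\ref{lem:groups}, and root the tree of
  faces arbitrarily. For a face~$f$, let $D_f$ be the union of the faces in its
  subtree, let $\mathcal L_f$ be the set of leaders whose sites lie in
  $\inte D_f$, and let $A_f$ be the set of their ports. By
  Lemma~\ref{lem:tree}, $X_f=(D_f,A_f)$ is a piece, and for the root it
  is~$X_R$. We prove $T[X_f]\le\cost(\mathcal L_f)$ by induction.

  Let $f_1,\dots,f_r$ be the children of~$f$, so $r\le 3$, and let
  $\Lambda=\mathcal L_f\setminus\bigcup_i\mathcal L_{f_i}$. The site~$p$ of a
  leader in~$\Lambda$ lies in $\inte D_f$. It lies on a wall, so it is not in
  the interior of~$f$. Hence $p$ belongs to some~$D_{f_i}$, and as it is not in
  the interior of that region, it lies on its cut. By Lemma~\ref{lem:tree}(ii),
  the whole leader lies on this cut. Thus $(X_{f_1},\dots,X_{f_r},\Lambda)$
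  satisfies~(iii). Condition~(i) holds by Lemma~\ref{lem:groups}, and (ii)
  and~(iv) hold by construction. Consequently,
  $T[X_f]\le\cost(\Lambda)+\sum_i\cost(\mathcal L_{f_i})=\cost(\mathcal L_f)$.
\end{proof}

We now bound the running time. With a table of two-dimensional prefix sums,
built in $O(n^2)$ time, the surplus of a region can be computed in constant
time. There are $O(n^3)$ pairs $(t,\tau)$, so we find all fitting sites in
$O(n^4)$ time by testing every site against every pair. The frames and their
groups can then be listed in constant time each. A cut or piece is described by
a constant number of integers of magnitude $O(n)$, and its area is an integer
of magnitude $O(n^2)$. Radix sort therefore suffices to identify duplicates, to
form and sort the classes, and to order the pieces, in linear time.

A cut contains at most two leaders, one from each endpoint, because the line
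supporting an arm identifies its site. So every group gives rise to a constant
number of candidate splits. Each of them is checked in constant time, since
regions have constant complexity and the sets~$A$ are intervals in the cyclic
order of the ports. Storing a best split for each piece allows us to recover an
optimal solution. Altogether, the work is $O(1)$ per frame, plus $O(n^4)$. We
obtain our main result.

\begin{theorem}\label{thm:four}
  \textsc{Minimum-Cost Boundary Labeling} with ports on all four sides can be
  solved in $O(n^4(n-m+1)^2)$ time and space, and hence in $O(n^4)$ time and
  space if $m=n$.
\end{theorem}

In particular, a planar solution of minimum total length can be found in
$O(n^4)$ time. Obstacles are handled by giving cost~$\infty$ to every leader
that meets one. For polygonal obstacles with $h$ edges in total, this takes
$O(n^2h)$ additional time.

\section{Algorithm for Two Opposite Sides}\label{sec:opposite}

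Assume now that all ports lie on the top or the bottom side, so that stems are
vertical and arms are horizontal. We use a different wall system. Leave the
stems unchanged, and extend each arm in \emph{both} directions until it first
meets the stem of another leader or a side of~$R$. Every stem then ends in the
relative interior of its own arm, so this is indeed a wall system, and its
stems have no loose ends.

A \emph{small frame} is a set that arises from at most three objects by at most
one fitting step, whose target is a port.

\begin{proposition}\label{prop:small}
  For every sliver of this wall system, the objects of the walls that bound it
  form a small frame.
\end{proposition}

\begin{proof}
  Let $a,b,c$ be as in Proposition~\ref{prop:frame}. Each of $a$ and~$c$ has at
  most one object. If $b$ is a side of~$R$, we are done, so let $b$ be the arm
  of $\lambda(p,t)$. If $a$ or~$c$ is a side of~$R$ or the stem of this leader,
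  there are at most three objects. Otherwise $b$ hits both $a$ and~$c$, because
  stems hit nothing. It hits one of them beyond~$p$. By Lemma~\ref{lem:dock},
  one fitting step adds~$p$ to the three ports.
\end{proof}

Section~\ref{sec:algorithm} uses the choice of the standard wall system only
through Proposition~\ref{prop:frame}. The algorithm thus remains correct if we
replace frames by small frames. There are $O(n^3(k+1))$ of these, and the
fitting sites for all pairs of ports are found in $O(n^3)$ time.

\begin{theorem}\label{thm:opposite}
  \textsc{Minimum-Cost Boundary Labeling} with ports on two opposite sides can
  be solved in $O(n^3(n-m+1))$ time and space, and hence in $O(n^3)$ time and
  space if $m=n$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

In this section $m=n$, so every site must be used. Each leader is either
\emph{allowed} or \emph{forbidden}, and we ask for a planar solution that uses
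only allowed leaders. Such a solution is \emph{valid}. Costs $0$ and~$1$
suffice to express this question. Throughout, $G$ is a simple graph with
vertices $1,\dots,N$, where $N\ge2$. We repeatedly use the following fact.

\begin{observation}\label{obs:cross}
  Two leaders with different sites and different ports on the bottom side cross
  if and only if, in the horizontal order, the port of the higher site lies
  between the lower site and its port.
\end{observation}

\subsection{Tracks}

Let $E_1,\dots,E_{K-1}$ be binary relations on $\{1,\dots,N\}$. A \emph{run} is
a sequence $(v_1,\dots,v_K)$ with $(v_i,v_{i+1})\in E_i$ for all $i<K$. We
build a gadget along the bottom side, called a \emph{track}, that selects a
run.

From left to right, the track consists of a port~$t_0$, the \emph{zones}
$1,\dots,K$, and a site~$p_\infty$. Zone~$i$ contains, for $j=1,\dots,N$ in
turn, the objects
\[
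  s_{ij},\quad p_{ij},\quad q_{ij},\quad g_{ij},\quad t_{ij},\quad r_{ij}
\]
in this order, except that $r_{iN}$ is omitted. Here $s_{ij},g_{ij},t_{ij}$ are
ports and $p_{ij},q_{ij},r_{ij}$ are sites. The ports~$g_{ij}$ are called
\emph{gates}. The sites~$q_{ij}$ are lower than all other sites of the track,
and the heights of these other sites increase from left to right. The sites of
the track are allowed to use the following ports.
\begin{center}
\begin{tabular}{ll}
  site & allowed ports\\ \hline
  $q_{ij}$ & $s_{ij}$ and $g_{ij}$\\
  $r_{ij}$ & $s_{ij}$ and $s_{i,j+1}$\\
  $p_{1j}$ & $t_{1j}$ and $t_0$\\
  $p_{ij}$ for $i>1$ & $t_{ij}$ and every $t_{i-1,j'}$ with $(j',j)\in E_{i-1}$\\
  $p_\infty$ & every $t_{Kj}$
\end{tabular}
\end{center}
The track has $K$ more ports than sites. Among its ports, a site from outside
the track will only ever be allowed to use gates, and only if it lies above and
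to the left of the whole track.

\begin{lemma}\label{lem:track}
  \begin{inparaenum}[(i)]
  \item In every valid solution, exactly one gate $g_{i,v_i}$ of each zone~$i$
    is connected to an outside site, and $(v_1,\dots,v_K)$ is a run.
  \item For every run, the sites of the track can be connected to its ports
    other than the gates $g_{i,v_i}$ by disjoint allowed leaders, none of which
    passes over one of these gates.
  \end{inparaenum}
\end{lemma}

\begin{proof}
  (i) In zone~$i$, the $2N-1$ sites $q_{ij}$ and $r_{ij}$ occupy all but one of
  the $2N$ ports $s_{ij}$ and $g_{ij}$. The remaining port is used by an
  outside site, so it is a gate $g_{i,v_i}$. By Observation~\ref{obs:cross},
  the site $p_{i,v_i}$ cannot use $t_{i,v_i}$.

  Exactly one site of zone~$1$ uses~$t_0$, and it must be $p_{1,v_1}$. Every
  other site~$p_{1j}$ uses~$t_{1j}$. This leaves exactly one port of zone~$1$
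  for zone~$2$, namely $t_{1,v_1}$, and it must be used by $p_{2,v_2}$.
  Inductively, $p_{i+1,v_{i+1}}$ uses $t_{i,v_i}$ for all $i<K$. Hence
  $(v_i,v_{i+1})\in E_i$.

  (ii) For $j\ne v_i$, connect $q_{ij}$ to $g_{ij}$ and $p_{ij}$ to $t_{ij}$.
  Connect $q_{i,v_i}$ to $s_{i,v_i}$. Connect $r_{ij}$ to $s_{ij}$ if $j<v_i$
  and to $s_{i,j+1}$ otherwise. Finally, connect the sites
  $p_{1,v_1},\dots,p_{K,v_K},p_\infty$ to the ports
  $t_0,t_{1,v_1},\dots,t_{K,v_K}$, respectively; we call these leaders
  \emph{long}.

  Only three kinds of arms pass over a port. The arm from $p_{ij}$ to $t_{ij}$
  passes over $g_{ij}$, whose site $q_{ij}$ is lower. The arm from $r_{ij}$ to
  $s_{ij}$ passes over $g_{ij}$ and $t_{ij}$, whose sites $q_{ij}$ and $p_{ij}$
  are lower. The arm of a long leader passes over none of the gates
  $g_{i,v_i}$. Each port below it is used by some $q_{ij}$ or by a site to the
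  left of its own site, and thus by a lower site. By
  Observation~\ref{obs:cross}, there is no crossing.
\end{proof}

\subsection{Two Adjacent Sides}

To find a $4$-clique $\{a,b,c,d\}$ in~$G$, we use one track on the bottom side
to select a path $b,c,d$ and one on the left side to select an edge $b'd'$. A
set of sites between the tracks selects a vertex~$a$, which is tested for
adjacency to all of these vertices. The same sites compare $b$ with~$b'$ and
$d$ with~$d'$, one bit per zone.

Let $\ell=\lceil\log_2N\rceil$ and $K=2\ell+1$. Give the vertices distinct
codes of $\ell$ bits. For $1\le i\le K$, let $\bit_i(j)$ be the $i$-th letter
of the word that consists of the code of~$j$, a zero, and the code of~$j$
again. In the bottom track, $E_\ell$ and $E_{\ell+1}$ are the adjacency
relation of~$G$. In the left track, $E_\ell$ is the adjacency relation. All
other relations are the identity. The runs of the two tracks thus have the form
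\[
  (\underbrace{b,\dots,b}_{\ell},c,\underbrace{d,\dots,d}_{\ell})
  \qquad\text{and}\qquad
  (\underbrace{b',\dots,b'}_{\ell},d',\underbrace{d',\dots,d'}_{\ell}),
\]
where $bc$, $cd$ and $b'd'$ are edges.

Fix a square~$Q$ in the interior of~$R$, and let $M=2K(N-1)$. Place the bottom
track below and to the right of~$Q$. On the bottom side, to the right of~$Q$
and to the left of this track, place $M$ \emph{spare} ports. Place the left
track and another $M$ spare ports in the same way, with the two coordinates
exchanged.

The square~$Q$ contains $N$ \emph{blocks} of sites. Block~$a$ consists of the
sites $h(a,i,\beta)$ for $1\le i\le K$ and $\beta\in\{0,1\}$, and both
coordinates increase with the lexicographic order of $(i,\beta)$. Block~$a+1$
lies above and to the left of block~$a$. Below and to the left of all blocks,
$Q$ contains $M$ \emph{filler} sites, which also form a chain that increases in
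both coordinates. Every site in~$Q$ may use every spare port. In addition, if
$a$ is adjacent to~$j$, then
\begin{compactitem}
\item $h(a,i,\bit_i(j))$ may use the gate $g_{ij}$ of the bottom track, and
\item $h(a,i,1-\bit_i(j))$ may use the gate $g_{ij}$ of the left track.
\end{compactitem}
All other leaders from~$Q$ are forbidden. The square contains $2KN+M=2M+2K$
sites, so the numbers of sites and ports agree, and $n=O(N\log N)$.

Consider allowed leaders with distinct sites and ports. A bottom leader and a
left leader can meet only inside~$Q$, where bottom arms run to the right and
left arms run upward. With Observation~\ref{obs:cross}, this shows that the
leaders starting in~$Q$ are pairwise disjoint if and only if
\begin{compactenum}[(A)]
\item the heights of their bottom sites increase with the order of the ports
  from left to right, and the $x$-coordinates of their left sites increase with
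  the order of the ports from bottom to top, and
\item no bottom site lies above and to the left of a left site.
\end{compactenum}
Here a \emph{bottom (left) site} is a site in~$Q$ that is connected to the
bottom (left) side.

\begin{lemma}\label{lem:clique}
  The instance has a valid solution if and only if $G$ has a $4$-clique.
\end{lemma}

\begin{proof}
  Consider a valid solution, and let $(v_i)$ and $(v_i')$ be the runs that
  Lemma~\ref{lem:track} gives for the bottom and the left track. Let
  $p=h(a,1,\cdot)$ and $p'=h(a',1,\cdot)$ be the sites in~$Q$ that use gates in
  zone~$1$ of the bottom and the left track, respectively. By~(B), we have
  $a\le a'$. By~(A), a site in~$Q$ that lies above~$p$ and to the right of~$p'$
  cannot use a spare port, so it uses a gate.

  If $a<a'$, this applies to the four sites $h(a,2,\cdot)$ and $h(a',2,\cdot)$.
  But these may only use gates in zone~$2$, and only two such gates receive
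  outside sites. Hence $a=a'$. Now the same rule applies to all sites
  $h(a,i,\beta)$ with $i\ge2$. Thus, for every~$i$, the two selected gates of
  zone~$i$ are used by the two sites $h(a,i,0)$ and $h(a,i,1)$. It follows that
  $a$ is adjacent to~$v_i$ and that $\bit_i(v_i)=\bit_i(v_i')$. The first and
  the last $\ell$ of these equations give $b=b'$ and $d=d'$. So $\{a,b,c,d\}$
  is a clique.

  Conversely, let $\{a,b,c,d\}$ be a clique. Label both tracks by
  Lemma~\ref{lem:track}(ii), using the runs with $b'=b$ and $d'=d$. Then
  $\bit_i(v_i)=\bit_i(v'_i)$ for all~$i$, so the sites of block~$a$ can be
  connected to the $2K$ free gates by allowed leaders. These leaders do not
  cross the leaders within the tracks. Connect blocks $1,\dots,a-1$ and any
  $2K(N-a)$ fillers to the bottom spare ports, in order of height. Connect
  blocks $a+1,\dots,N$ and the remaining $2K(a-1)$ fillers to the left spare
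  ports, in order of $x$-coordinate. The first set of sites lies below
  block~$a$ and the second lies to its left, so (A) holds. A site in~$Q$ lies
  above and to the left of another only if both are in blocks and the first is
  in a block of larger index. Hence (B) holds as well.
\end{proof}

\subsection{One Side}

To detect a triangle, take a single track with $K=2$, where $E_1$ is the
adjacency relation of~$G$. Above and to the left of it, place sites
$h_1,\dots,h_{2N}$ of increasing height. Further to the left, place bottom
ports $d_1,\dots,d_{2N-2}$, numbered from right to left. The site~$h_i$ may use
$d_i$ and~$d_{i-2}$, as far as these exist. If $a$ is adjacent to~$j$, then
$h_{2a-1}$ may use $g_{1j}$, and $h_{2a}$ may use~$g_{2j}$. All other leaders
of these sites are forbidden. The instance has $8N-1$ sites and as many ports.

\begin{lemma}\label{lem:triangle}
  This instance has a valid solution if and only if $G$ has a triangle.
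\end{lemma}

\begin{proof}
  In a valid solution, Lemma~\ref{lem:track} gives an edge $v_1v_2$ and sites
  $h_{2a-1}$ and $h_{2a'}$ that use $g_{1,v_1}$ and $g_{2,v_2}$. By
  Observation~\ref{obs:cross}, the first of these sites is the lower one, and
  the other sites~$h_i$ use $d_1,d_2,\dots$ in order of height. A site~$h_i$
  with $2a-1<i<2a'$ would therefore use $d_{i-1}$, which is forbidden. So
  $a=a'$, and $\{a,v_1,v_2\}$ is a triangle. Conversely, for a triangle
  $\{a,v_1,v_2\}$, the leaders just described and those of
  Lemma~\ref{lem:track}(ii) form a valid solution.
\end{proof}

Both instances, including their cost tables, can be written down in $O(n^2)$
time. Lemmas~\ref{lem:clique} and~\ref{lem:triangle} thus yield the following.

\begin{theorem}\label{thm:lower}
  Let $0<\varepsilon\le1$, and consider \textsc{Minimum-Cost Boundary Labeling}
  with $m=n$ and costs in $\{0,1\}$.
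  \begin{compactenum}[(i)]
  \item An $O(n^{4-\varepsilon})$-time algorithm for two adjacent sides detects
    $4$-cliques in $N$-vertex graphs in $O(N^{4-\varepsilon}\log^4N)$ time.
  \item An $O(n^{3-\varepsilon})$-time algorithm for one side detects triangles
    in $N$-vertex graphs in $O(N^{3-\varepsilon})$ time.
  \end{compactenum}
\end{theorem}

The \emph{combinatorial clique hypothesis} states that, for any fixed $r\ge3$
and $\varepsilon>0$, no combinatorial algorithm detects $r$-cliques in
$O(N^{r-\varepsilon})$ time; see Abboud et al.~\cite{abv}. As usual,
``combinatorial'' is an informal term that excludes algebraic methods such as
fast matrix multiplication. Our algorithms and reductions are combinatorial.
Under this hypothesis, no combinatorial algorithm improves the exponents in
Theorems~\ref{thm:four} and~\ref{thm:opposite} for $m=n$, or that of the
one-sided algorithm of Benkert et al.~\cite{bhkn}.

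\section{Conclusion}

We have shown that a cheapest crossing-free labeling with $po$-leaders can be
computed in $O(n^4)$ time for arbitrary leader costs, and in $O(n^3)$ time if
no two adjacent sides carry ports. For every choice of sides, the exponent is
optimal for combinatorial algorithms unless the combinatorial clique hypothesis
fails.

Three questions remain. First, our lower bounds do not cover pure length
minimization or the plain existence problem, and these may admit faster
algorithms on four sides. Second, algebraic methods speed up clique detection,
and recently also its weighted versions~\cite{av}; can they speed up our
dynamic program as well? Finally, we would like to know whether the same bounds
hold for sliding ports and for leaders with diagonal segments.

\end{document}
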